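\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\wt}{\langle\cdot\rangle}

\begin{document}

\title[CGO solutions for large $|k|$]{An elementary approach to complex
geometric optics solutions of d-bar problems for large $|k|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein, Sj\"ostrand and Stoilov proved that the Neumann series for the complex
geometric optics solutions of the Davey-Stewartson II Dirac system converges
geometrically for large $|k|$. Their ratio is $\cO(|k|^{1-s})$ for potentials in
$\wt^{-2}H^s$, $1<s\le2$, and $\cO(|k|^{-1/2})$ for the characteristic function
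of a smooth strictly convex set. We obtain both results, with ratio
$\cO(1/|k|)$, from one integration by parts along parallel lines. No microlocal
analysis, Calder\'on-Zygmund theory or trace theorem is needed, and the convex
set can be arbitrary. Short proofs of their formulae for the leading terms are
also given.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a complex-valued potential on $\C\simeq\R^2$, let $\sigma=\pm1$, and
put $e_k(z)=e^{kz-\overline{kz}}$ for $k\in\C$. We consider the Dirac system
\begin{equation}\label{dirac}
\begin{cases}
\db\phi_1=\frac12\,q\,e_{-k}\,\phi_2,\\
\partial\phi_2=\frac\sigma2\,\overline q\,e_k\,\phi_1,
\end{cases}
\end{equation}
where $\partial=\frac12(\partial_x-i\partial_y)$,
$\db=\frac12(\partial_x+i\partial_y)$ and $z=x+iy$, together with the
normalization
\begin{equation}\label{norm}
\phi_1\to1,\quad\phi_2\to0,\qquad |z|\to\infty .
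\end{equation}
Its solutions are called \emph{complex geometric optics} (CGO) solutions. They
define the scattering transform of the Davey-Stewartson II equation
\cite{FA,BC}, and they are a basic tool in electrical impedance tomography
\cite{BU}. For $\sigma=1$ they exist for all $k$ when $q\in H^{1,1}$ \cite{Pe},
and the theory was extended to $q\in L^2$ in \cite{NRT}. Our subject is the
limit $h:=1/|k|\to0$, for both signs of $\sigma$.

Write $L(dw)$ for the Lebesgue measure, $\langle z\rangle=(1+|z|^2)^{1/2}$, and
$X^a=\wt^aL^2(\C)$, with norm $\|\wt^{-a}v\|_{L^2}$. Let
\[
\db^{-1}v(z)=\frac1\pi\int\frac{v(w)}{z-w}L(dw),\qquad
\partial^{-1}v(z)=\frac1\pi\int\frac{v(w)}{\overline z-\overline w}L(dw).
\]
The integral form of (\ref{dirac}) is governed by
\begin{equation}\label{K}
\cK=\begin{pmatrix}0&A\\B&0\end{pmatrix},\qquad
Av=\tfrac12\db^{-1}(e_{-k}qv),\qquad
Bv=\tfrac\sigma2\partial^{-1}(e_k\overline qv).
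\end{equation}
The operator $\cK$ is not small for large $|k|$. The problem is to show that
$\cK^2=\operatorname{diag}(AB,BA)$ is.

\subsection{Earlier work}

Klein, Sj\"ostrand and Stoilov \cite[Propositions 3.1, 3.2, 4.1]{KSS1} showed
that on $(X^\epsilon)^2$, $0<\epsilon\le1$, one has $\cK^2=\cO(h^{s-1})$ if
$q\in\wt^{-2}H^s$ with $s\in\,]1,2]$. They also showed that $\cK^2=\cO(h^{1/2})$
if $q=1_\Omega$ with $\Omega$ bounded, smooth and strictly convex. Their proofs
use semi-classical pseudodifferential operators and, in the second case, Fourier
integral operators. In \cite{KSS3} they improved $h^{1/2}$ to $h$ by a study of
the kernel of $AB$.

The closest work is Brown's short proof \cite{Br} of this improvement, which is
valid for Lipschitz domains and in $L^p$ spaces. He applies Stokes' formula to
the kernel of $AB$. The three resulting terms are bounded with the
Hardy-Littlewood-Sobolev inequality, the Calder\'on-Zygmund inequality and
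D.~R.~Adams' trace theorem for Riesz potentials. His argument concerns
characteristic functions only. For Sobolev potentials, decay of $AB$ in $L^p$,
$p>2$, was obtained by Perry \cite{Pe} and by Astala, Faraco and Rogers
\cite[Lemma 3.1]{AFR2}, again by integration by parts and $L^p$ bounds for
fractional and singular integrals.

Thus the rate $\cO(h)$ is not new, and our contribution is the proof. We regard
$e_{-k}q$ as a multiplier from a Sobolev space to its dual, a point of view
found in \cite{AFR1,NRT}. For the space $H^1$ its smallness is almost immediate:
a line meets a convex set $\Omega$ in an interval, so $e_k1_\Omega$ has a
primitive of size $h$ in the direction of oscillation. Neither a boundary
integral nor a singular integral appears, and both classes of potentials are
treated at once. The only other tools are Schur's test, Plancherel's theorem and
the embedding $H^1\subset L^4$.

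\subsection{Main results}

Throughout, $\epsilon\in\,]0,1]$ is fixed.

\medskip
\paragraph{\underline{\it 1.\ Convergence of the Neumann series}}\ \\
{\it Assume that
\begin{equation}\label{hyp}
q=\wt^{-2}q_0\,1_\Omega,\qquad q_0\in H^1\cap L^\infty(\C),\qquad
\Omega\subset\C\text{ open and convex},
\end{equation}
and put $M=\|q_0\|_{H^1}+\|q_0\|_{L^\infty}$. Then
$\|\cK^2\|\le C_\epsilon M^2h$ on $(X^\epsilon)^2$, where $C_\epsilon$ depends
only on $\epsilon$. For $|k|\ge2C_\epsilon M^2$ the system (\ref{dirac}) has a
unique solution with $\phi_1-1,\phi_2\in X^\epsilon$, given by a geometrically
convergent series. See Theorem \ref{main}.}

\medskip
The choice $\Omega=\C$ covers $q\in\wt^{-2}H^s$ for all $s>1$, since
$H^s\subset H^1\cap L^\infty$. The choice of $q_0\in C_0^\infty$ equal to
$\wt^2$ on $\Omega$ covers $q=1_\Omega$ for all bounded convex $\Omega$. As
$h\le h^{s-1}$ for $s\le2$ and $h\le1$, this contains the three propositions of
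\cite{KSS1} quoted above.

\medskip
\paragraph{\underline{\it 2.\ Leading terms for a characteristic function}}\ \\
{\it Let $q=1_\Omega$, where $\Omega$ is bounded and convex, with smooth
boundary of positive curvature. Then, in $X^\epsilon$ and up to errors
$\cO(h^{3/2}(\ln(1/h))^{1/2})$, we have
$\phi_1-1=\frac{\sigma}{4k}\db^{-1}1_\Omega$ and
$\phi_2=\frac\sigma{2k}e_k1_\Omega$. See Proposition \ref{lead}.}

\medskip
\paragraph{\underline{\it 3.\ Pointwise asymptotics}}\ \\
{\it If $\partial\Omega$ is moreover real-analytic, Theorem \ref{point}
describes the first term $B1$ of the series for $\phi_2$, uniformly in $z$.}

\medskip
Item 3 is \cite[Theorem 5.2]{KSS1}, with a slightly smaller remainder. It was
extended to smooth boundaries in \cite{KSS2}, and we do not reprove that
extension. In those papers Item 2 is deduced from Item 3. Here it is proved
directly.

\subsection{Plan of the paper}

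Sections \ref{cauchy} and \ref{system} contain the complete proof of Item 1.
Items 2 and 3 are proved in Sections \ref{char} and \ref{integral}.

\section{The Cauchy transform in polynomially weighted spaces}\label{cauchy}

For $0<a<2$ put
\[
T_a=\wt^{-a}\,\db^{-1}\,\wt^{a-2},\qquad
\overline T_a=\wt^{-a}\,\partial^{-1}\,\wt^{a-2}.
\]
These operators are complex conjugate, so it is enough to discuss $T_a$. With
$\alpha=a/2\in\,]0,1[$, the modulus of its kernel is at most
\[
N(z,w)=|z|^{-\alpha}\,|z-w|^{-1}\,|w|^{\alpha-1}.
\]
The number $c_\alpha=\int|1-w|^{-1}|w|^{\alpha-2}L(dw)$ is finite, and scaling
gives
\[
\int N(z,w)\frac{L(dw)}{|w|}=\frac{c_\alpha}{|z|},\qquad
\int N(z,w)\frac{L(dz)}{|z|}=\frac{c_{1-\alpha}}{|w|}.
\]
By Schur's test, $T_a$ is bounded on $L^2$. (This is a classical case of the
Stein-Weiss inequality \cite{SW}.)

The identity $\db\,\db^{-1}v=v$ extends by continuity from $C_0^\infty$ to
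$X^{a-2}$. Hence for $v\in L^2$,
\[
\db\,T_av=\langle z\rangle^{-2}v-\frac{az}{2\langle z\rangle^2}\,T_av\in L^2 .
\]
The symbol of $\db$ has modulus $|\xi|/2$, so $T_a:L^2\to H^1$ is bounded by
Plancherel's theorem. The transpose of $T_a$ for the pairing
$\int v_1v_2\,L(dz)$ is $-T_{2-a}$. By duality, $T_a$ therefore extends to a
bounded operator $H^{-1}\to L^2$.

Finally, no entire function $\sum b_nz^n\ne0$ belongs to $X^1$. Indeed, its
squared norm is $\sum|b_n|^2\int|z|^{2n}\langle z\rangle^{-2}L(dz)$, and all
these integrals diverge. We have shown:

\begin{prop}\label{T}
For $0<a<2$, the operators $T_a$ and $\overline T_a$ are bounded $L^2\to H^1$
and $H^{-1}\to L^2$. If $v\in X^{\epsilon-2}$, then $\db^{-1}v$ is the only
solution in $X^\epsilon$ of $\db\phi=v$, and likewise for $\partial$.
\end{prop}

\section{Inversion of the $2\times2$ system}\label{system}

Assume (\ref{hyp}) and $k\neq0$. Choose orthonormal coordinates $(x_1,x_2)$ in
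which $e_{-k}=e^{2ix_1/h}$, and put
\[
Q(x_1,x_2)=\int_0^{x_1}e^{2it/h}\,1_\Omega(t,x_2)\,dt .
\]
By convexity, this is an integral of $e^{2it/h}$ over an interval, so
$|Q|\le h$. As $\partial_{x_1}Q=e_{-k}1_\Omega$, we get for $W\in C_0^\infty$,
and by density for $W\in W^{1,1}(\C)$,
\begin{equation}\label{ibp}
\Big|\int_\Omega e_{-k}W\,L(dz)\Big|
=\Big|\int Q\,\partial_{x_1}W\,L(dz)\Big|\le h\,\|\nabla W\|_{L^1}.
\end{equation}
Take $W=q_0v_1v_2$ with $v_1,v_2\in C_0^\infty$. Since $H^1\subset L^4$,
\[
\begin{split}
\|\nabla W\|_{L^1}&\le\|\nabla q_0\|_{L^2}\|v_1\|_{L^4}\|v_2\|_{L^4}
+2\|q_0\|_{L^\infty}\|v_1\|_{H^1}\|v_2\|_{H^1}\\
&\le CM\|v_1\|_{H^1}\|v_2\|_{H^1}.
\end{split}
\]
Thus (\ref{ibp}) says that multiplication by $m=e_{-k}q_01_\Omega$ satisfies
\begin{equation}\label{key}
\|m\|_{H^1\to H^{-1}}\le CMh .
\end{equation}

We now conjugate by the weight. By (\ref{K}),
\[
\wt^{-\epsilon}A\wt^\epsilon=\tfrac12T_\epsilon m,\qquad
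\wt^{-\epsilon}B\wt^\epsilon=\tfrac\sigma2\overline T_\epsilon\overline m .
\]
Since $|m|\le M$, the operators $A,B$ have norm $\cO(M)$ on $X^\epsilon$.
Moreover, $\wt^{-\epsilon}AB\wt^\epsilon$ is $\sigma/4$ times the composition
\begin{equation}\label{chain}
L^2\xrightarrow{\ \overline m\ }L^2
\xrightarrow{\ \overline T_\epsilon\ }H^1
\xrightarrow{\ m\ }H^{-1}
\xrightarrow{\ T_\epsilon\ }L^2 .
\end{equation}
By Proposition \ref{T} and (\ref{key}), the four norms are $\cO(M)$, $\cO(1)$,
$\cO(Mh)$ and $\cO(1)$. Hence $AB=\cO(M^2h)$ on $X^\epsilon$, and the same holds
for its complex conjugate $BA$. The constant function $1$ is not in
$X^\epsilon$, but $\|\overline m\wt^{-\epsilon}\|_{L^2}\le M$. Starting from the
second space in (\ref{chain}), we thus also get $B1=\cO(M)$ and $AB1=\cO(M^2h)$
in $X^\epsilon$.

It remains to sum the series. When $\|\cK^2\|\le1/2$, the operator $1-\cK$ has
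the inverse $(1-\cK^2)^{-1}(1+\cK)$. Multiplication by $q$ maps $X^\epsilon$
into $X^{\epsilon-2}$. So by Proposition \ref{T}, for $g_j\in X^{\epsilon-2}$
and $\varphi_j\in X^\epsilon$, the system
\begin{equation}\label{inh}
\db\varphi_1-\tfrac12qe_{-k}\varphi_2=g_1,\qquad
\partial\varphi_2-\tfrac\sigma2\overline qe_k\varphi_1=g_2
\end{equation}
is equivalent to $(1-\cK)\varphi=(\db^{-1}g_1,\partial^{-1}g_2)$. The system
(\ref{dirac}) is the case $\varphi=(\phi_1-1,\phi_2)$, $g_1=0$,
$g_2=\frac\sigma2\overline qe_k$, in which the right hand side is $(0,B1)$. This
proves the main theorem.

\begin{theo}\label{main}
For every $\epsilon\in\,]0,1]$ there is a constant $C_\epsilon$ such that for
all $q$ as in (\ref{hyp}) and all $k\ne0$,
\[
\|\cK\|\le C_\epsilon M,\qquad\|\cK^2\|\le C_\epsilon M^2h
\qquad\text{on }(X^\epsilon)^2 .
\]
If $|k|\ge2C_\epsilon M^2$, then $1-\cK$ has the uniformly bounded inverse
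$(1-\cK^2)^{-1}(1+\cK)$. The system (\ref{inh}) then has a unique solution
$\varphi\in(X^\epsilon)^2$ for each $g\in(X^{\epsilon-2})^2$, and
$\|\varphi\|\le\cO(1)\|g\|$ uniformly in $k$. In particular, (\ref{dirac}) has a
unique solution with $\phi_1-1,\phi_2\in X^\epsilon$, and in $X^\epsilon$,
\begin{align}
\phi_1-1&=\sum_{n\ge1}(AB)^n1=AB1+\cO(h\|AB1\|),&AB1&=\cO(h),\label{phi1}\\
\phi_2&=\sum_{n\ge0}(BA)^nB1=B1+\cO(h\|B1\|),&B1&=\cO(1).\label{phi2}
\end{align}
\end{theo}

The spaces $X^\epsilon$ increase with $\epsilon$. By uniqueness, two values of
$\epsilon$ therefore give the same solution for large $|k|$.

\begin{remark}\rm
As in \cite{KSS1}, the normalization has been imposed in $X^\epsilon$. It also
holds in the pointwise sense (\ref{norm}). Indeed, $\phi_1-1$ and $\phi_2$ lie
in $\wt^\epsilon H^1$ by Proposition \ref{T}, so the right hand sides of
(\ref{dirac}) lie in $\wt^{-1}(L^2\cap L^4)\subset L^{3/2}\cap L^4$. Their
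convolutions with $1/z$ or $1/\overline z$, which belong to $L^3+L^{4/3}$,
vanish at infinity.
\end{remark}

\begin{remark}\rm
Convexity was used only in (\ref{ibp}). For a bounded Lipschitz domain, Green's
formula and the trace inequality bound the left hand side of (\ref{ibp}) by
$C_\Omega h\|W\|_{W^{1,1}}$. The theorem then holds with constants depending on
$\Omega$, which gives the case $p=2$ of \cite{Br}.
\end{remark}

\section{Leading terms when $q=1_\Omega$}\label{char}

From now on $q=1_\Omega$, where $\Omega$ is bounded and convex, with smooth
boundary of positive curvature. Applying $\partial^{-1}$ to
$\partial(e_k1_\Omega)=ke_k1_\Omega+e_k\partial1_\Omega$, we find
\begin{equation}\label{B1}
B1=\frac\sigma{2k}\Big(e_k1_\Omega-\wt^\epsilon\,\overline T_\epsilon(e_k\mu)\Big),
\qquad\mu=\wt^{2-\epsilon}\partial1_\Omega .
\end{equation}
Here $\mu$ is a smooth multiple of arc length on $\partial\Omega$. Since the
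curvature does not vanish, stationary phase gives
$|\widehat\mu(\xi)|\le C\langle\xi\rangle^{-1/2}$, see
\cite[Chapter VIII, \S3]{St}. Multiplication by $e_k$ translates the Fourier
transform by a vector $\theta$ with $|\theta|=2|k|$. So for $|k|\ge2$,
\[
\|e_k\mu\|_{H^{-1}}^2\le
C\int\frac{d\xi}{\langle\xi\rangle^2\langle\xi-\theta\rangle}
=\cO(h\ln(1/h)).
\]
In fact, the disc $|\xi|\le|k|$ contributes $\cO(h\ln(1/h))$, and the disc
$|\xi-\theta|\le|k|$ contributes $\cO(h)$. Outside these discs we have
$|\xi-\theta|\ge|\xi|/3$, which gives another $\cO(h)$.

By Proposition \ref{T}, the last term of (\ref{B1}) is therefore
$\cO(h^{3/2}(\ln(1/h))^{1/2})$ in $X^\epsilon$. In particular $B1=\cO(h)$, and
(\ref{phi2}) gives $\phi_2=B1+\cO(h^2)$. Since $\phi_1-1=A\phi_2$ and
$A(e_k1_\Omega)=\frac12\db^{-1}1_\Omega$, we obtain:

\begin{prop}\label{lead}
As $|k|\to\infty$, we have in $X^\epsilon$
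\begin{align*}
\phi_1-1&=\frac\sigma{4k}\,\db^{-1}1_\Omega+\cO\big(h^{3/2}(\ln(1/h))^{1/2}\big),\\
\phi_2&=\frac\sigma{2k}\,e_k1_\Omega+\cO\big(h^{3/2}(\ln(1/h))^{1/2}\big).
\end{align*}
\end{prop}

In particular $AB1_\Omega=AB1$ has norm of exact order $h$, so the power of $h$
in Theorem \ref{main} is optimal.

\section{Pointwise study of the first term}\label{integral}

Assume in addition that $\partial\Omega$ is real-analytic, and let $|k|\ge1$. We
have $B1=\frac\sigma{2\pi}\overline f$, where
\[
f(z,k)=\int_\Omega\frac{e_{-k}(w)}{z-w}L(dw).
\]
The reduction to a contour integral below follows \cite{KSS1}. We then subtract
the pole in a Morse coordinate, a device due to van der Waerden \cite{vdW}. This
gives one formula for all $z$ near a saddle point.

\subsection{The contour}

Let $\gamma$ be a positively oriented arc length parametrization of
$\partial\Omega$. Let $u$ be the holomorphic extension of
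$2\operatorname{Im}(kw)$ from $\partial\Omega$ to a neighborhood, so that
$e_{-k}=e^{-iu}$ on $\partial\Omega$. On $\partial\Omega$ the function $u$ has
two critical points, a minimum $w_+=\gamma(t_+)$ and a maximum
$w_-=\gamma(t_-)$. There $(u\circ\gamma)''=\pm2|k|\kappa_\pm$, where $\kappa_\pm$
is the curvature. For small $\delta>0$ we can thus find biholomorphic maps
$\psi_\pm$ from the disc $D(0,4\delta)$ onto disjoint neighborhoods of $w_\pm$,
with $\psi_\pm(0)=w_\pm$ and
\[
iu(\psi_\pm(\tau))=iu(w_\pm)+\frac{\tau^2}{2h},\qquad
\psi_\pm'(0)=\frac{e^{\mp i\pi/4}\dot\gamma(t_\pm)}{\sqrt{2\kappa_\pm}} .
\]

By the Cauchy-Riemann equations, $\operatorname{Im}u<0$ just inside the arc from
$w_-$ to $w_+$ and just outside the other arc. Push the first arc inward and the
second outward, sweeping out regions $\Omega_+$ and $\Omega_-$. We do this so
that the resulting smooth curve $\Gamma$ has $\operatorname{Im}u<0$ except at
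$w_\pm$, and is the real axis in the coordinates $\tau$. All these choices can
be made to depend only on $k/|k|$, and smoothly so. The estimates below are then
uniform by compactness.

For $z\notin\partial\Omega\cup\Gamma$, the Cauchy-Pompeiu formula for $e_{-k}$
and the residue theorem give
\begin{equation}\label{f}
f=\frac{F}{2i\overline k}+\frac\pi{\overline k}
\Big(e_{-k}1_\Omega+e^{-iu}(1_{\Omega_-}-1_{\Omega_+})\Big),\qquad
F(z)=\int_\Gamma\frac{e^{-iu(w)}}{z-w}\,dw .
\end{equation}
To describe $F$, put $U_\pm=\psi_\pm(D(0,2\delta))$ and
\begin{gather*}
z_\pm=\frac{z-w_\pm}{\sqrt h\,\psi_\pm'(0)},\qquad
S_\pm(z)=\frac{\sqrt{2\pi}\,e^{-iu(w_\pm)}}{z_\pm},\\
d=|k|\min\big(1,|z-w_+|^2,|z-w_-|^2\big).
\end{gather*}

Let $G_r$ and $G_\ell$ be the entire functions equal to
$\int_\R(t-s)^{-1}e^{-s^2/2}ds$ for $\operatorname{Im}t>0$ and for
$\operatorname{Im}t<0$ respectively. We write $G=G_r$ when $z$ is inside
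$\Gamma$ and $G=G_\ell$ when it is outside, and put
$\widetilde G(t)=G(t)-\sqrt{2\pi}/t$. One has
\[
G_r(t)=\overline{G_\ell(\overline t)}
=-i\pi e^{-t^2/2}\operatorname{erfc}(-it/\sqrt2),
\]
and $\operatorname{erfc}y=\pi^{-1/2}y^{-1}e^{-y^2}(1+\cO(|y|^{-2}))$ as
$y\to\infty$ with $|\arg y|\le5\pi/8$, see \cite[\S\S7.2, 7.7, 7.12]{DLMF}.
Hence
\begin{equation}\label{G}
G(t)=\cO(\langle t\rangle^{-1}),\qquad
\widetilde G(t)=\cO(|t|^{-1}\langle t\rangle^{-2})
\end{equation}
in the sector $-\pi/8\le\arg t\le9\pi/8$ if $G=G_r$, and in the conjugate sector
if $G=G_\ell$.

\subsection{Subtraction of the pole}

For fixed $a>0$, Taylor's formula gives the Laplace estimate
\begin{equation}\label{lap}
\int_{-a}^ab(\tau)e^{-\tau^2/(2h)}d\tau
=\sqrt{2\pi h}\,b(0)+\cO(h^{3/2})\|b\|_{C^2}.
\end{equation}

\medskip
\paragraph{\it Case 1: $z\notin U_+\cup U_-$}
By (\ref{lap}) with $b=\psi_\pm'/(z-\psi_\pm)$, the arcs
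$\psi_\pm([-\delta,\delta])$ contribute $S_\pm+\cO(h^{3/2}/\langle z\rangle)$ to
$F$. In a fixed neighborhood of the two remaining arcs we have
$|e^{-iu}|\le e^{-c/h}$ with $c>0$. If $z$ is close to one of them, we bend that
arc away from $z$ inside this neighborhood, which leaves the integral unchanged.
These arcs thus contribute $\cO(e^{-c/h}/\langle z\rangle)$, and
\begin{equation}\label{far}
F=S_++S_-+\cO(h^{3/2}/\langle z\rangle).
\end{equation}

\medskip
\paragraph{\it Case 2: $z\in U_\pm$}
Write $\psi=\psi_\pm$, $z=\psi(\zeta)$ and $\widehat z=\zeta/\sqrt h$. Then
$|\widehat z|^2\asymp d$, and $z$ is inside $\Gamma$ exactly when
$\operatorname{Im}\zeta>0$. The part of $\Gamma$ outside
$\psi([-3\delta,3\delta])$ stays away from $z$, and contributes
$S_\mp+\cO(h^{3/2})$ as before. On the remaining arc we use
\[
\frac{\psi'(\tau)}{\psi(\zeta)-\psi(\tau)}=\frac1{\zeta-\tau}+\rho(\zeta,\tau),
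\qquad
\rho=-\partial_\tau\ln\frac{\psi(\zeta)-\psi(\tau)}{\zeta-\tau}.
\]
Since $\psi$ is biholomorphic, $\rho$ is holomorphic on $D(0,4\delta)^2$.
Integrate both terms against $e^{-\tau^2/(2h)}$ over $[-3\delta,3\delta]$. The
first gives $G(\widehat z)+\cO(e^{-c/h})$. By (\ref{lap}), the second gives
\[
\sqrt{2\pi h}\,\rho(\zeta,0)+\cO(h^{3/2})
=\sqrt{2\pi}\,(1/z_\pm-1/\widehat z)+\cO(h^{3/2}).
\]
Therefore
\begin{equation}\label{near}
F=S_++S_-+e^{-iu(w_\pm)}\widetilde G(\widehat z)+\cO(h^{3/2}),
\end{equation}
where $\widetilde G(\widehat z)=\cO(d^{-3/2})$ by (\ref{G}).

We can also replace $\widehat z$ by $z_\pm$. Taylor's formula for $\psi$ gives
$z_\pm-\widehat z=\cO(\sqrt h\,|\widehat z|^2)$, and this has modulus at most
$|\widehat z|/6$ if $\delta$ is small. The disc $D(\widehat z,|\widehat z|/3)$
lies in the sector where (\ref{G}) holds. By Cauchy's inequality,
$\widetilde G'=\cO(|\widehat z|^{-2}\langle\widehat z\rangle^{-2})$ between
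$\widehat z$ and $z_\pm$, so
\[
\widetilde G(\widehat z)=\widetilde G(z_\pm)+\cO\big(h^{1/2}/(1+d)\big).
\]
Inserting this in (\ref{near}), and using $d\le1/h$ here and in (\ref{far}), we
arrive at the following result.

\begin{theo}\label{point}
Let $\Omega$ be bounded and convex, with real-analytic boundary of positive
curvature. For $|k|\ge1$ and $z\notin\partial\Omega\cup\Gamma$, the function $f$
is given by (\ref{f}), where
\[
F=S_++S_-+\cO\big(d^{-3/2}\langle z\rangle^{-1}\big).
\]
For $z\in U_\pm$ we also have $G(z_\pm)=\cO((1+d)^{-1/2})$ and
\[
F=e^{-iu(w_\pm)}G(z_\pm)+S_\mp+\cO\Big(\frac{h^{1/2}}{1+d}\Big).
\]
\end{theo}

In the notation of \cite[Theorem 5.2]{KSS1}, $S_\pm$ are the terms
$\mathrm{Lead}_\pm$, $z_+$ is $\widetilde z$, and $e^{-iu(w_+)}G(z_+)$ is
$F^\sigma_{N,2}$, with the constant term of the phase included. The last
remainder appears there with $1+d^{1/2}$ in place of $1+d$.

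\end{document}
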